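\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sparse vectors and nonlinear almost-isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1\le p<\infty$ and $0<\eps<1/2$ we construct a map $F:\ell_p^n\to\ell_p$ such that
$$
(1-\eps)\|x-x'\|_p\le\|F(x)-F(x')\|_p\le(1+\eps)\|x-x'\|_p\qquad\text{for all }x,x'\in\R^n,
$$
and such that, for every $k$, the image of every $k$-sparse vector is supported in the first $C(p,\eps)\,k\log(en/k)$ coordinates. The dependence on $k$ and $n$ is optimal. For $p\ne1,2$ a linear map needs at least $c(p)k^p$ coordinates once $n\ge k^{p+1}$. An explicit version of $F$ uses $k\exp(O((\log\log n)^3))$ coordinates and as many operations. For $p=2$ this gives explicit nonlinear restricted isometries of almost optimal dimension for every $n$. It also gives a nonlinear Johnson--Lindenstrauss transform of optimal dimension whose running time is almost linear in the number of nonzero entries of the input plus the target dimension.
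\end{abstract}

\section{Introduction}

Much of the theory of dimension reduction rests on a single set: the set $\Sigma_k$ of vectors in $\R^n$ that have at most $k$ nonzero coordinates.

\begin{Definition}
A map $F$ from a subset $T$ of a normed space into a normed space is \emph{$(1\pm\eps)$-isometric on $T$} if for all $x,x'\in T$,
$$
(1-\eps)\|x-x'\|\le\|F(x)-F(x')\|\le(1+\eps)\|x-x'\|.
$$
\end{Definition}

For a matrix $A:\ell_2^n\to\ell_2^m$ and $T=\Sigma_k$ this is the \emph{restricted isometry property} (RIP) of order $2k$. A normalized gaussian matrix with $C\eps^{-2}k\log(en/k)$ rows has it with high probability (see \cite{FR}). Krahmer and Ward \cite{KW} proved that random signs on the columns turn any RIP matrix into a Johnson--Lindenstrauss map. Oymak, Recht and Soltanolkotabi \cite{ORS} extended this to infinite sets, and Mendelson obtained the gaussian probability estimate. To state his result, let $g$ be a standard gaussian vector and put $\ell_*(T)=\E\sup_{t\in T}|\langle g,t\rangle|$ and $d_T=\sup_{t\in T}\|t\|_2$.

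\begin{Theorem}[\cite{Men}]\label{thm:Men}
Let $0<\alpha\le1/\sqrt{\log n}$. Assume that $|\|Ax\|_2^2-\|x\|_2^2|\le\alpha\sqrt k\|x\|_2^2$ whenever $k\le\alpha^{-2}$ and $x\in\Sigma_k$. Let $\tilde A$ be obtained by multiplying the columns of $A$ by independent random signs. Then for any $T\subset\R^n$, with probability at least $1-2\exp(-c(\ell_*(T)/d_T)^2)$,
$$
\sup_{t\in T}\bigl|\|\tilde At\|_2^2-\|t\|_2^2\bigr|\le C\bigl(\alpha\, d_T\ell_*(T)+\alpha^2\ell_*^2(T)\bigr).
$$
\end{Theorem}

Thus, once the sparse vectors have been embedded, $n$ random signs take care of every other set. However, embedding the sparse vectors by a matrix meets three well-known obstacles.

The first is randomness. Tao \cite{Tao} asked for an explicit RIP matrix whose number of rows is nearly linear in $k$. For general $n$, the known explicit matrices have at least $k^2$ rows (see \cite{DeV}). Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} reached $k=m^{1/2+c}$, and K\"ummerle and Mixon \cite{KM} reached $k=m^{2/3-o(1)}$. In both constructions $n$ is not much larger than $m$.

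The second is speed on sparse inputs. An RIP matrix must have columns with $c\min\{k,n/m\}$ nonzero entries (see \cite{NN} and the references there). So for large $n$, applying it column by column to a $k$-sparse vector can take order $k^2$ operations, while transforms based on the FFT take more than $n$. Nelson \cite{Nel} asked for a Johnson--Lindenstrauss transform whose cost is nearly linear in the sparsity of the input plus the target dimension.

The third is that the theory is confined to two norms. In $\ell_1$, adjacency matrices of expanders with $C\eps^{-2}k\log(en/k)$ rows are almost isometric on $\Sigma_k$, as shown by Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS}. For the remaining values of $p$, Allen-Zhu, Gelashvili and Razenshteyn proved the following.

\begin{Theorem}[\cite{AGR}]\label{thm:AGR}
Let $1<p<\infty$, $p\ne2$, and $n\ge k^{p+1}$. If a linear map $A:\ell_p^n\to\ell_p^m$ is $(1\pm\frac12)$-isometric on $\Sigma_k$, then $m\ge c(p)k^p$.
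\end{Theorem}

\vskip0.3cm
We show that all three obstacles can be overcome by giving up linearity. Moreover, one map serves every $k$, and it is almost isometric on the whole of $\R^n$.

\begin{Theorem}\label{thm:main}
For every $1\le p<\infty$ there is a constant $C(p)$ for which the following holds. Let $n\ge1$ and $0<\eps<1/2$. There is a map $F:\ell_p^n\to\ell_p$ with $F(0)=0$ that is $(1\pm\eps)$-isometric on $\R^n$, and such that for every $1\le k\le n$ and $x\in\Sigma_k$, the vector $F(x)$ is supported in the first
$$
m_k=e^{C(p)/\eps}\,k\log(en/k)
$$
coordinates. In particular, $\Sigma_k\subset\ell_p^n$ embeds $(1\pm\eps)$-isometrically in $\ell_p^{m}$ with $m\le m_k$.
\end{Theorem}

The dependence on $k$ and $n$ is the best possible, even if one may choose the target space.

\begin{Lemma}\label{lem:sharp}
If $\Sigma_k\subset\ell_p^n$ admits a $(1\pm\frac12)$-isometric map into an $m$-dimensional normed space, then $m\ge ck\log(en/k)$.
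\end{Lemma}

\begin{proof}
Since $\Sigma_k$ contains a $k$-dimensional subspace, $m\ge k$. We may therefore assume that $n\ge8k$. There are at least $(n/4k)^{k/2}$ sets of cardinality $k$ whose pairwise intersections have fewer than $k/2$ elements \cite[Lemma~10.12]{FR}. The distances between their indicator vectors lie in $[k^{1/p},2k^{1/p}]$. The images of these vectors are $\frac12k^{1/p}$-separated and lie in a ball of radius $3k^{1/p}$. Comparing volumes, $(n/4k)^{k/2}\le13^m$.
\end{proof}

\vskip0.3cm
At the price of additional logarithmic factors, the dependence on $\eps$ becomes polynomial for each fixed $k$. With slightly larger factors, the maps become explicit and fast. Here a vector is given by the list of its nonzero entries, and an \emph{operation} is an arithmetic operation, a comparison, or the evaluation of a power or a logarithm. \emph{Explicit} means that the map is evaluated by a deterministic algorithm that receives only $x$ and the parameters.

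\begin{Theorem}\label{thm:explicit}
For every $1\le p<\infty$ there is a constant $C(p)$ for which the following holds. Let $1\le k\le n$ and $0<\eps<1/2$, and set
$$
Q=\exp\bigl(C(p)\log^3(\eps^{-1}\log(2n))\bigr).
$$
\begin{enumerate}
\item[$(1)$] There is a $(1\pm\eps)$-isometric map from $\Sigma_k\subset\ell_p^n$ into $\ell_p^m$ with
$$
m\le\bigl(\eps^{-1}\log(2k)\bigr)^{C(p)}\,k\log(en/k).
$$
\item[$(2)$] There is an explicit such map with $m\le kQ$, which is evaluated in $kQ$ operations.
\item[$(3)$] There is an explicit map $F$ as in Theorem~\ref{thm:main} with $m_k=e^{C(p)/\eps}kQ$ for every $k$. It is evaluated at any $x\in\Sigma_k$ in $m_k$ operations.
\end{enumerate}
\end{Theorem}

\begin{Remark}
These maps are not measurement matrices. We do not solve the problems of Tao and Nelson for linear maps; we solve their nonlinear versions, up to the factors displayed above. The factor $Q$ comes from the explicit expanders that we quote, and it improves when they do. We do not know whether $e^{C(p)/\eps}$ in Theorem~\ref{thm:main} can be replaced by a power of $1/\eps$.
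\end{Remark}

Theorem~\ref{thm:main} converts approximation by the best $k$ coordinates into approximation by the first $m_k$ coordinates, and so it applies to arbitrary sets. Let $\sigma_k(x)=\min_{w\in\Sigma_k}\|x-w\|_p$.

\begin{Corollary}\label{cor:trunc}
Let $F^{(k)}(x)$ consist of the first $m_k$ coordinates of $F(x)$. For all $x,x'\in\R^n$,
$$
(1-\eps)\|x-x'\|_p-2\bigl(\sigma_k(x)+\sigma_k(x')\bigr)\le\|F^{(k)}(x)-F^{(k)}(x')\|_p\le(1+\eps)\|x-x'\|_p.
$$
\end{Corollary}

Indeed, for $w\in\Sigma_k$ the discarded part of $F(w)$ is zero, so the discarded part of $F(x)$ has norm at most $(1+\eps)\sigma_k(x)$. In contrast, even for $p=2$ and $k=1$, a matrix satisfying the lower bound in Corollary~\ref{cor:trunc} needs $cn$ rows, by a result of Cohen, Dahmen and DeVore \cite{CDD}.

\vskip0.3cm
The closest earlier work that we know is by Silwal, Woodruff and Zhang \cite{SWZ}. They embed a finite set $X$ of \emph{nonnegative} $k$-sparse vectors almost isometrically in $\ell_p$, by hashing the coordinates and keeping the maximum in each bucket. Their dimension does not depend on $p$. For fixed $\eps$ it is of order $k\log(k|X|)$, which is at least quadratic in $k$ when $X$ is a net of the unit sphere of $\Sigma_k$. Berger, Kuszmaul, Polak, Tidor and Wein \cite{BKPTW} embed sparse $\{0,1\}$-vectors in a Hamming space with polylogarithmic distortion. For $p=2$, Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW} obtain non-explicit Lipschitz encoders from the Johnson--Lindenstrauss lemma and Kirszbraun's theorem, neither of which is available in $\ell_p$.

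Our proof borrows three ideas. The first is to hash with a lossless expander, as in \cite{BGIKS}. The second is to postpone the coordinates that suffer too many collisions to a later round, which is familiar from data structures for storing sets \cite{BMRV,TS}. The third is to rotate slowly on a logarithmic scale, as in John's spiral map \cite{John}. The new point is that all the decisions involved can be made to depend on $x$ so gently that the total distortion is $1\pm\eps$.

\vskip0.3cm
Section~\ref{sec:appl} contains the application to the Johnson--Lindenstrauss lemma. The proofs of Theorems~\ref{thm:main} and~\ref{thm:explicit} use one outside tool, which we now describe. We write $[n]=\{1,\dots,n\}$.

\begin{Definition}
A family of functions $h_1,\dots,h_D:[n]\to[B]$ is \emph{$(K,\eta)$-expanding} if every $S\subset[n]$ with $|S|\le K$ satisfies
$$
\sum_{y=1}^D|h_y(S)|\ge(1-\eta)D|S|.
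$$
\end{Definition}

\begin{Theorem}\label{thm:expanders}
There is an absolute constant $C$ such that for $1\le K\le n$ and $0<\eta\le1/2$:
\begin{enumerate}
\item[$(1)$] There is a $(K,\eta)$-expanding family with $D\le C\eta^{-1}\log(en/K)$ and $B\le CK/\eta$.
\item[$(2)$] There is an explicit one with $D\le\exp(C\log^3(\eta^{-1}\log(2n)))$ and $B\le KD\eta^{-C}$, in which each value $h_y(j)$ is computed in time polynomial in $\log n$ and $1/\eta$.
\end{enumerate}
\end{Theorem}

Part (2) is due to Capalbo, Reingold, Vadhan and Wigderson \cite[Theorem~7.3]{CRVW}; see also \cite[Proposition~8]{BGIKS}. Part (1) is standard. Choose the functions at random, with $B=\lceil e^2K/\eta\rceil$ and $D=\lceil\eta^{-1}\log(4en/K)\rceil$. A given set of cardinality $s\le K$ fails with probability at most $(es/\eta B)^{\eta Ds}$, and the sum over all such sets is at most $4^{-s}$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}}

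The letter $C$ denotes absolute constants and $C(p)$ denotes constants depending only on $p$; both may differ from one occurrence to the next. For $1<p<\infty$ let $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. Since $w(1+\log(1/w))\le2\sqrt w$ for $0<w\le1$, we have
\begin{equation}\label{eq:entropy}
k'\log(en/k')\le2\sqrt{k'/k}\cdot k\log(en/k)\qquad\text{for }1\le k'\le k\le n.
\end{equation}

We compare two vectors $x,x'$ by moving along the segment between their moduli. The following notation is used throughout:
\begin{equation}\label{eq:segment}
a=(|x_j|)_{j=1}^n,\quad a'=(|x_j'|)_{j=1}^n,\quad u=a'-a,\quad a(t)=a+tu,\quad S=\supp x\cup\supp x'.
\end{equation}
Note that $\|u\|_p\le\|x-x'\|_p$ and that $\supp a(t)=S$ for $0<t<1$. A dot denotes differentiation in $t$. Two Lipschitz functions on an interval have the same derivative almost everywhere on the set where they are equal. We use this fact to differentiate maxima and minima.

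\vskip0.3cm
The natural linear map copies each coordinate into $D$ buckets and adds up the contents of each bucket. It fails for $p>1$ because many coordinates can pile up in one bucket. We let only the largest coordinate use a bucket, and coordinates that would lose too many buckets are postponed. There are few of those, so after $\log_2k+1$ rounds nothing is left. Sections~\ref{sec:hash}--\ref{sec:round} analyze one round. Sections~\ref{sec:add} and~\ref{sec:separate} combine the rounds in two different ways, and Section~\ref{sec:all} removes the need to know $k$.

\subsection{Preliminary estimates on collisions}\label{sec:hash}

Fix a $(K,\eta)$-expanding family with $\eta\le1/2$. The elements of $E=[n]\times[D]$ are called \emph{edges}, those of $[D]\times[B]$ are called \emph{buckets}, and the edge $(j,y)$ lies in the bucket $(y,h_y(j))$. For $z\in\R^E$ set
$$
\|z\|_E=\Bigl(\frac1D\sum_{j,y}|z_{j,y}|^p\Bigr)^{1/p}.
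$$
Define the copying operator $J:\R^n\to\R^E$ and the summing operator $H:\R^E\to\R^{DB}$ by
$$
(Jw)_{j,y}=w_j,\qquad(Hz)_{y,b}=D^{-1/p}\sum_{j:\,h_y(j)=b}z_{j,y}.
$$
Then $\|Jw\|_E=\|w\|_p$. If $z$ has at most one nonzero entry in each bucket, then $\|Hz\|_p=\|z\|_E$.

Given $S\subset[n]$, call an edge of $S\times[D]$ \emph{shared} if its bucket contains another edge of $S\times[D]$.

\begin{Lemma}\label{lem:order}
Let $|S|\le K$. There are at most $2\eta D|S|$ shared edges. Moreover, there is a set $E_S\subset S\times[D]$ such that each $j\in S$ has at most $2\eta D$ of its edges in $E_S$, and each bucket contains at most one edge of $(S\times[D])\setminus E_S$.
\end{Lemma}

\begin{proof}
A bucket with $r\ge2$ edges contributes $r\le2(r-1)$ shared edges. Hence their number is at most $2\sum_y(|S|-|h_y(S)|)\le2\eta D|S|$. In particular, some $j\in S$ has at most $2\eta D$ shared edges. Put these in $E_S$, delete $j$, and repeat with $S\setminus\{j\}$. In each bucket, all the edges are put in $E_S$ except the one whose index is deleted last.
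\end{proof}

\begin{Lemma}\label{lem:sum}
Let $1\le p<\infty$ and $|S|\le K$. Let $w$ be supported in $S$, and let $z$ be supported in $S\times[D]$ with at most $s$ nonzero entries in each bucket. Then
$$
\bigl|\|Hz\|_p-\|w\|_p\bigr|\le(s^{1-1/p}+2)\bigl(\|z-Jw\|_E+(2\eta)^{1/p}\|w\|_p\bigr).
$$
\end{Lemma}

\begin{proof}
Write $z=z^0+z^1$, where $z^0$ is the restriction of $z$ to $E_S$. By Lemma~\ref{lem:order},
$$
\|Hz^1\|_p=\|z^1\|_E\qquad\text{and}\qquad\|z^0\|_E\le\|z-Jw\|_E+(2\eta)^{1/p}\|w\|_p.
$$
H\"older's inequality in each bucket gives $\|Hz^0\|_p\le s^{1-1/p}\|z^0\|_E$. Finally, $\|z^1\|_E$ differs from $\|w\|_p$ by at most $\|z^0\|_E+\|z-Jw\|_E$.
\end{proof}

For $p=1$, Lemma~\ref{lem:sum} shows that the linear map $HJ$ is $(1\pm6\eta)$-isometric on $\Sigma_k$ when $K=\min\{2k,n\}$. This is the result of \cite{BGIKS}, and it settles the case of a fixed $k$ when $p=1$. In the rest of this subsection and in Sections~\ref{sec:round}--\ref{sec:separate} we assume that $p>1$.

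The next lemma says that the coordinates have little influence on one another, provided that each bucket transmits influence to only one of them.

\begin{Lemma}\label{lem:influence}
Let $|S|\le K$ and let $u$ be supported in $S$. Let $\mathcal A\subset S\times[D]$ contain at most one edge from each bucket. For $(j,y)\in\mathcal A$ let $i(j,y)\in S\setminus\{j\}$ satisfy $h_y(i(j,y))=h_y(j)$. Then the numbers
$$
W_j=\frac1D\sum_{y:\,(j,y)\in\mathcal A}|u_{i(j,y)}|
$$
satisfy $\|W\|_p\le2(2\eta)^{1/p^*}\|u\|_p$.
\end{Lemma}

\begin{proof}
The map $(j,y)\mapsto(i(j,y),y)$ is injective on $\mathcal A$, and at least one of these two edges belongs to $E_S$. Write $W=W^1+W^2$, where $W^1$ collects the terms with $(j,y)\in E_S$. For each $j$ there are at most $2\eta D$ such terms, so by H\"older's inequality,
$$
\|W^1\|_p^p\le(2\eta)^{p-1}\frac1D\sum_{(j,y)\in\mathcal A}|u_{i(j,y)}|^p\le(2\eta)^{p-1}\|u\|_p^p.
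$$
In the remaining terms $(i(j,y),y)\in E_S$, so by Jensen's inequality,
$$
\|W^2\|_p^p\le\frac1D\sum_{(i,y)\in E_S}|u_i|^p\le2\eta\|u\|_p^p.\qedhere
$$
\end{proof}

\subsection{A rotation argument}\label{sec:turn}

We shall move a coordinate from one location to another by multiplying it by a slowly turning unit vector. In this subsection $1\le p<\infty$.

\begin{Lemma}\label{lem:turn}
For $a\in[0,\infty)^n$ and $j\in\supp a$, let $\theta_j(a)$ be a unit vector in $\ell_p^r$ that depends on $a$ in a locally Lipschitz way on $\{a_j>0\}$. Let $P(x)=(x_j\theta_j(|x|))_{j=1}^n\in\ell_p^{nr}$, where the $j$-th block is zero if $x_j=0$. Suppose that along the segment \eqref{eq:segment}, for almost every $t$,
$$
\Bigl(\sum_{j\in S}a_j(t)^p\|\dot\theta_j\|_p^p\Bigr)^{1/p}\le\omega\|u\|_p.
$$
Then $\bigl|\|P(x)-P(x')\|_p-\|x-x'\|_p\bigr|\le\omega\|x-x'\|_p$.
\end{Lemma}

\begin{proof}
Fix $j\in S$ and assume, by symmetry, that $a_j\le a_j'$. If $a_j=0$, the $j$-th block of $P(x')-P(x)$ has norm $|x_j-x_j'|$. Otherwise this block equals
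$$
(x_j'-x_j)\theta_j(a')+x_j\bigl(\theta_j(a')-\theta_j(a)\bigr).
$$
Since $a_j\le a_j(t)$ on $[0,1]$, its norm differs from $|x_j-x_j'|$ by at most $\int_0^1a_j(t)\|\dot\theta_j\|_p\,dt$. The claim follows from Minkowski's integral inequality.
\end{proof}

Our unit vectors will come from the curve
\begin{equation}\label{eq:curve}
\vartheta(w)=\frac{(1-w,w)}{\|(1-w,w)\|_p},\qquad0\le w\le1.
\end{equation}
It is continuously differentiable and joins $(1,0)$ to $(0,1)$. Its speed in $\ell_p^2$ is at most $4$, because $\|(-1,1)\|_p=2^{1/p}$ and $\|(1-w,w)\|_p\ge2^{1/p-1}$.

\subsection{One round}\label{sec:round}

Each coordinate will be given a number $\rho\in[0,1]$ that measures how crowded its buckets are. A function $f(\rho)$ decides how much of the coordinate is stored in the present round.

\begin{Definition}
Let $0<\beta\le1/2$ and $\Lambda\ge2$. A continuously differentiable function $f:[0,1]\to[0,1]$ with $f(0)=1$ is a \emph{$(\beta,\Lambda)$-profile} if $|f'(\rho)|\le\Lambda$ and $\rho|f'(\rho)|\le4$ for every $\rho$, and
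\begin{equation}\label{eq:profile}
f(\rho)+\rho|f'(\rho)|\le\beta\qquad\text{whenever }f(\rho)\le2\rho.
\end{equation}
\end{Definition}

Given such a profile and $1\le k\le n$, set
\begin{equation}\label{eq:param}
K=\min\{2k,n\},\qquad\delta=\frac1{\lceil\beta^{-p}\rceil},\qquad\eta=\frac12\Bigl(\frac{\beta\delta}{2\Lambda}\Bigr)^{p^*}.
\end{equation}
Then $\delta\le1/2$ and
\begin{equation}\label{eq:param2}
\delta^{1/p}\le\beta,\qquad(2\eta)^{1/p}\le\beta,\qquad\frac{2\eta}\delta\le\frac1\Lambda,\qquad\frac{2(2\eta)^{1/p^*}}\delta=\frac\beta\Lambda.
\end{equation}
Fix a $(K,\eta)$-expanding family. Repeating each function $1/\delta$ times preserves expansion, so we may assume that $\delta D$ is an integer. If the family comes from Theorem~\ref{thm:expanders}(1), the number of buckets satisfies
\begin{equation}\label{eq:buckets}
DB\le(\Lambda/\beta)^{C(p)}\,k\log(en/k).
\end{equation}

For $a\in[0,\infty)^n$ let
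$$
M_{j,y}(a)=\max\{a_i:\ i\ne j,\ h_y(i)=h_y(j)\},
$$
with $\max\emptyset=0$. For each $j$, arrange the $D$ numbers $\min\{a_j,M_{j,y}(a)\}$, $y\in[D]$, in nonincreasing order. Let $\tau_j(a)$ be the average of those in positions $\delta D+1,\dots,2\delta D$. Set $\rho_j(a)=\tau_j(a)/a_j\in[0,1]$ if $a_j>0$, and $\rho_j(a)=0$ otherwise.

\begin{Lemma}\label{lem:crowd}
Let $x,x'\in\Sigma_k$ and use the notation \eqref{eq:segment}.
\begin{enumerate}
\item[$(1)$] At most $|\supp x|/\Lambda$ indices satisfy $\rho_j(a)>0$.
\item[$(2)$] For any $w\in[0,\infty)^n$, if $w_j>0$ and $\rho_j(w)<1$, then $M_{j,y}(w)\le\rho_j(w)w_j$ for all but at most $2\delta D$ values of $y$.
\item[$(3)$] For almost every $t$ there are $\lambda_j\in[0,1]$ and $\zeta\in\R^S$ with $\|\zeta\|_p\le(\beta/\Lambda)\|u\|_p$ such that, at the point $a(t)$,
$$
a_j(t)\dot\rho_j=-\lambda_j\rho_ju_j+\zeta_j\qquad\text{for all }j\in S.
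$$
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\rho_j(a)>0$, then $j$ has more than $\delta D$ edges that are shared with respect to $\supp a$. So (1) follows from Lemma~\ref{lem:order} and \eqref{eq:param2}.

For (2), all the numbers beyond position $2\delta D$ are at most $\tau_j(w)<w_j$, and so each of them equals the corresponding $M_{j,y}(w)$.

For (3), outside a finite set of values of $t$ the order of the affine functions $a_i(t)$, including ties, is locally constant. Near such a point there is a fixed set $Y_j$ of $\delta D$ indices such that
$$
\tau_j=\frac1{\delta D}\sum_{y\in Y_j}\min\{a_j(t),M_{j,y}\}.
$$
Let $\kappa_j$ be the proportion of $y\in Y_j$ with $M_{j,y}\ge a_j(t)$. Then $\tau_j\ge\kappa_ja_j(t)$, that is, $\kappa_j\le\rho_j$. Each of the other terms is either identically zero or equal to $a_i(t)$ for some $i=i(j,y)\in S\setminus\{j\}$ in the same bucket. In the latter case $a_j(t)$ is strictly larger than every other coordinate in that bucket, so each bucket contains at most one edge of this kind. Hence $\dot\tau_j=\kappa_ju_j+\zeta_j$, where $|\zeta_j|\le W_j/\delta$ and $W$ is as in Lemma~\ref{lem:influence}. That lemma and \eqref{eq:param2} give the bound on $\|\zeta\|_p$. Finally,
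$$
a_j(t)\dot\rho_j=\dot\tau_j-\rho_ju_j=-(\rho_j-\kappa_j)u_j+\zeta_j.\qedhere
$$
\end{proof}

We can now define the round. For $a\in[0,\infty)^n$ put $v_j=v_j(a)=a_jf(\rho_j(a))$, and
$$
e_{j,y}(a)=\max\Bigl\{0,\ \min\bigl\{v_j,\ 2(v_j-M_{j,y}(v))\bigr\}\Bigr\}.
$$
Observe that the competition for a bucket is decided by $v$ and not by $a$, so a coordinate that has been postponed takes no part in it. For $x\in\R^n$ define $V(x)\in\R^n$ and $Z(x)\in\R^E$ by
$$
V(x)_j=\sgn(x_j)\,v_j(|x|),\qquad Z(x)_{j,y}=\sgn(x_j)\,e_{j,y}(|x|).
$$
Thus $V(x)$ is the part of $x$ that we wish to store, and $Z(x)$ is what is written on the edges. An entry $e_{j,y}$ is nonzero only if $v_j>M_{j,y}(v)$. Hence \emph{$Z(x)$ has at most one nonzero entry in each bucket}. The key estimate is that, in spite of this, $Z$ and $JV$ have almost the same increments.

\begin{Theorem}\label{thm:round}
For all $x,x'\in\Sigma_k$,
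$$
\bigl\|\bigl(Z(x)-Z(x')\bigr)-J\bigl(V(x)-V(x')\bigr)\bigr\|_E\le96\beta\|x-x'\|_p.
$$
\end{Theorem}

\begin{proof}
Let $d_{j,y}=v_j-e_{j,y}$ and abbreviate $M=M_{j,y}(v)$. Then
\begin{equation}\label{eq:defect}
d_{j,y}=\begin{cases}0&\text{if }2M<v_j,\\2M-v_j&\text{if }v_j/2\le M<v_j,\\v_j&\text{if }M\ge v_j.\end{cases}
\end{equation}
Call the edge $(j,y)$ \emph{contested} if $2M\ge v_j$. At a given point of $[0,\infty)^n$, call an index $j$ in its support \emph{strong} if $f(\rho_j)>2\rho_j$, and \emph{weak} otherwise. If $j$ is strong then $\rho_j<1/2$. By Lemma~\ref{lem:crowd}(2), for all but $2\delta D$ values of $y$,
$$
M_{j,y}(v)\le M_{j,y}(a)\le\rho_ja_j<v_j/2.
$$
So a strong index has at most $2\delta D$ contested edges. For a weak index we have \eqref{eq:profile}, and in particular $v_j\le\beta a_j$. Since $(2\delta)^{1/p}\le2\beta$, in either case
\begin{equation}\label{eq:size}
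\Bigl(\frac1D\sum_yd_{j,y}(a)^p\Bigr)^{1/p}\le2\beta a_j.
\end{equation}

Next we differentiate along the segment \eqref{eq:segment}. The functions $v_j$ are continuous on $[0,1]$, because $0\le v_j\le a_j(t)$. By Lemma~\ref{lem:crowd}(3),
$$
\dot v_j=\bigl(f(\rho_j)-\lambda_j\rho_jf'(\rho_j)\bigr)u_j+f'(\rho_j)\zeta_j.
$$
Hence $|\dot v_j|\le5|u_j|+\Lambda|\zeta_j|$ for every $j\in S$, and $|\dot v_j|\le\beta|u_j|+\Lambda|\zeta_j|$ if $j$ is weak. In particular, $v_j$ and $d_{j,y}$ are Lipschitz on $[0,1]$. Let $\chi$ be the indicator of the contested edges of $S\times[D]$ at time $t$. Using the number of contested edges for strong indices and the size of $\dot v_j$ for weak ones,
$$
\Bigl(\frac1D\sum_y\chi_{j,y}|\dot v_j|^p\Bigr)^{1/p}\le10\beta|u_j|+\Lambda|\zeta_j|,
$$
and therefore
\begin{equation}\label{eq:contested}
\|\chi\cdot J\dot v\|_E\le11\beta\|u\|_p.
\end{equation}

For almost every $t$, the derivative of $d_{j,y}$ in the three cases of \eqref{eq:defect} is $0$, $2\dot v_i-\dot v_j$ and $\dot v_j$ respectively. Here $i\in S\setminus\{j\}$ is an index at which $M_{j,y}(v)$ is attained. In the middle case $v_j$ is the strict maximum in its bucket. This has two consequences: the edge $(i,y)$ is itself contested, and it arises from only one edge $(j,y)$. It follows from \eqref{eq:contested} that
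$$
\|\dot d\|_E\le3\|\chi\cdot J\dot v\|_E\le33\beta\|u\|_p.
$$
Integrating, $\|d(a)-d(a')\|_E\le33\beta\|x-x'\|_p$.

It remains to restore the signs. Up to an overall sign, the vector that we have to estimate has entries
$$
\sgn(x_j)\,d_{j,y}(a)-\sgn(x_j')\,d_{j,y}(a').
$$
If $x_jx_j'\ge0$, this is $\pm(d_{j,y}(a)-d_{j,y}(a'))$. If $x_jx_j'<0$, then $a_j+a_j'=|x_j-x_j'|$, and by \eqref{eq:size} these indices contribute at most $2\beta\|x-x'\|_p$. The total is at most $35\beta\|x-x'\|_p$, which is more than enough.
\end{proof}

\subsection{Adding the rounds in one table}\label{sec:add}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(1) and (2)]
Let $L=\lfloor\log_2k\rfloor+1$ and $\beta=\eps/(1200L^2)$, and take
$$
f(\rho)=\bigl(\max\{0,\ 1-18\rho/\beta^2\}\bigr)^2.
$$
Then $|f'|\le\Lambda:=36/\beta^2$ and $\rho|f'|\le2\sqrt f$. If $0<f(\rho)\le2\rho$, then $\rho<\beta^2/18$, so $\sqrt{f(\rho)}\le\beta/3$ and $f+\rho|f'|\le3\sqrt f\le\beta$. Thus $f$ is a $(\beta,\Lambda)$-profile.

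Let $g=1-f$, and define the postponed part of $x$ by
$$
R(x)=x-V(x)=\bigl(x_jg(\rho_j(|x|))\bigr)_{j=1}^n.
$$
By Lemma~\ref{lem:crowd}(1), the support of $R(x)$ is at most half as large as that of $x$. We claim that
\begin{equation}\label{eq:R}
\|R(x)-R(x')\|_p\le(1+\beta)\|x-x'\|_p\qquad\text{for }x,x'\in\Sigma_k.
\end{equation}
The function $g$ is concave and nondecreasing with $g(0)=0$, so $0\le\rho g'(\rho)\le g(\rho)\le1$. By Lemma~\ref{lem:crowd}(3), the derivative of $a_j(t)g(\rho_j)$ is $(g-\lambda_j\rho_jg')u_j+g'\zeta_j$, whose modulus is at most $|u_j|+\Lambda|\zeta_j|$. Hence, if $x_jx_j'\ge0$,
$$
|R(x)_j-R(x')_j|\le|x_j-x_j'|+\Lambda\int_0^1|\zeta_j|\,dt.
$$
If $x_jx_j'<0$, the left-hand side is at most $|x_j|+|x_j'|=|x_j-x_j'|$. This proves \eqref{eq:R}.

Put $x^0=x$ and $x^{\ell+1}=R(x^\ell)$. For $x\in\Sigma_k$ we have $x^L=0$, and so $x=\sum_{\ell<L}V(x^\ell)$. Define
$$
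\Phi(x)=H\Bigl(\sum_{\ell<L}Z(x^\ell)\Bigr).
$$
Let $x,x'\in\Sigma_k$ and $z=\sum_{\ell<L}(Z(x^\ell)-Z(x'^\ell))$. By \eqref{eq:R}, $\|x^\ell-x'^\ell\|_p\le3\|x-x'\|_p$ for $\ell\le L$. Theorem~\ref{thm:round} therefore gives
$$
\|z-J(x-x')\|_E\le288L\beta\|x-x'\|_p.
$$
The vector $z$ is supported in $S\times[D]$ and has at most $2L$ nonzero entries in each bucket. By Lemma~\ref{lem:sum} and \eqref{eq:param2},
$$
\bigl|\|\Phi(x)-\Phi(x')\|_p-\|x-x'\|_p\bigr|\le(2L+2)(288L+1)\beta\|x-x'\|_p\le\eps\|x-x'\|_p.
$$

Part (1) now follows from \eqref{eq:buckets}. For part (2), use the family in Theorem~\ref{thm:expanders}(2). Since $1/\eta$ and $1/\delta$ are at most $(\eps^{-1}\log(2k))^{C(p)}$, it has at most $kQ$ buckets. To evaluate $\Phi(x)$, compute $h_y(j)$ for $j\in\supp x$ and sort these edges by bucket. In each round, find the two largest entries of $a$ and of $v$ in each occupied bucket, and sort $D$ numbers for each $j$. The total is at most $kQ$ operations once $C(p)$ is large enough.
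\end{proof}

\subsection{Separate tables and the optimal dimension}\label{sec:separate}

The factors of $\log k$ above arise because every round needs accuracy $\eps/L^2$. To remove them we give each round a table of its own, and pass from one table to the next by a rotation. Later rounds handle far fewer coordinates, so they can afford to be far more accurate.

\begin{Lemma}\label{lem:step}
Let $0<\beta\le1/2$ and $1\le k\le n$. There are maps $G:\Sigma_k\to\ell_p^m$ and $R:\Sigma_k\to\Sigma_{k'}$, both vanishing at $0$, with
$$
m\le e^{C(p)/\beta}k\log(en/k)\qquad\text{and}\qquad k'=\lfloor e^{-10/\beta}k\rfloor,
$$
such that $(G,R):\Sigma_k\to\ell_p^{m+n}$ is $(1\pm400\beta)$-isometric.
\end{Lemma}

\begin{proof}
Let $\varphi:\R\to[0,1]$ be continuously differentiable, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $0\le\varphi'\le2$. Put $b=\beta/10$. With $\vartheta$ as in \eqref{eq:curve}, define
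$$
\theta(\rho)=(f(\rho),g(\rho))=\vartheta\bigl(\varphi(1+b\log(\rho/b))\bigr),\qquad\theta(0)=(1,0).
$$
Then $\theta=(1,0)$ for $\rho\le be^{-1/b}$ and $\theta=(0,1)$ for $\rho\ge b$. Moreover,
$$
\rho\|\theta'(\rho)\|_p\le8b\qquad\text{and}\qquad\|\theta'(\rho)\|_p\le\Lambda:=8e^{10/\beta}.
$$
If $\rho\ge b$ then $f=f'=0$. If $\rho<b$ and $f(\rho)\le2\rho$, then $f+\rho|f'|\le10b=\beta$. So $f$ is a $(\beta,\Lambda)$-profile.

Let $V$ and $Z$ be the corresponding maps, and set
$$
G(x)=HZ(x),\qquad R(x)=\bigl(x_jg(\rho_j(|x|))\bigr)_{j=1}^n.
$$
The bounds on $m$ and $k'$ follow from \eqref{eq:buckets} and Lemma~\ref{lem:crowd}(1).

Along the segment \eqref{eq:segment}, Lemma~\ref{lem:crowd}(3) gives
$$
a_j(t)\Bigl\|\frac d{dt}\theta(\rho_j)\Bigr\|_p\le\|\theta'(\rho_j)\|_p\bigl(\rho_j|u_j|+|\zeta_j|\bigr)\le\beta|u_j|+\Lambda|\zeta_j|.
$$
By Lemma~\ref{lem:turn} with $\omega=2\beta$, the map $(V,R)$ is $(1\pm2\beta)$-isometric on $\Sigma_k$. In particular, $\|V(x)-V(x')\|_p\le2\|x-x'\|_p$. Now apply Lemma~\ref{lem:sum} with $s=2$, $z=Z(x)-Z(x')$ and $w=V(x)-V(x')$. By Theorem~\ref{thm:round},
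$$
\bigl|\|G(x)-G(x')\|_p-\|V(x)-V(x')\|_p\bigr|\le4(96\beta+2\beta)\|x-x'\|_p.
$$
Replacing $V$ by $G$ therefore adds at most $392\beta$ to the error.
\end{proof}

\begin{Theorem}\label{thm:fixed}
Let $1\le p<\infty$, $0<\eps<1/2$ and $1\le k\le n$. There is a $(1\pm\eps)$-isometric map $\Phi:\Sigma_k\to\ell_p^m$ with $\Phi(0)=0$ and $m\le e^{C(p)/\eps}k\log(en/k)$.
\end{Theorem}

\begin{proof}
The case $p=1$ was treated after Lemma~\ref{lem:sum}, so let $p>1$. Set
$$
\beta_\ell=\frac\eps{2000(\ell+1)^2},\qquad k_0=k,\qquad k_{\ell+1}=\lfloor e^{-10/\beta_\ell}k_\ell\rfloor.
$$
As long as $k_\ell\ge1$, let $G_\ell$ and $R_\ell$ be given by Lemma~\ref{lem:step} for $\beta_\ell$ and $k_\ell$. Put $x^0=x$ and $x^{\ell+1}=R_\ell(x^\ell)$, and define
$$
\Phi(x)=\bigl(G_0(x^0),G_1(x^1),\dots\bigr).
$$
The sequence ends at the first $\ell$ with $k_\ell=0$, and at that point $x^\ell=0$. By induction, $\Phi$ multiplies distances by a factor between $\prod_\ell(1-400\beta_\ell)$ and $\prod_\ell(1+400\beta_\ell)$. Since $\sum_\ell400\beta_\ell\le\eps/3$, it is $(1\pm\eps)$-isometric.

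Finally, $k_\ell\le k\exp(-\ell^3/\eps)$. By \eqref{eq:entropy}, the total dimension is at most
$$
2k\log(en/k)\sum_{\ell\ge0}\exp\Bigl(\frac{C(p)(\ell+1)^2-\ell^3/2}{\eps}\Bigr).
$$
The sum is at most $e^{C(p)/\eps}$, with a larger value of $C(p)$.
\end{proof}

\subsection{All sparsity levels at once}\label{sec:all}

The last step is to distribute the coordinates of an arbitrary vector among blocks according to their rank. The rank itself is discontinuous, so we use a smoothed version. Let $1\le p<\infty$ and $q=2p$. For $a\in[0,\infty)^n$ and $j\in\supp a$ set
$$
r_j(a)=\sum_{i=1}^n\min\{1,(a_i/a_j)^q\}.
$$
Clearly $1\le r_j(a)\le|\supp a|$. Also, for any $r\ge1$,
\begin{equation}\label{eq:rank}
|\{j\in\supp a:\ r_j(a)\le r\}|\le r.
\end{equation}
To see this, take the index $j$ in this set for which $a_j$ is smallest. Every index in the set contributes $1$ to $r_j(a)$.

\begin{Lemma}\label{lem:rank}
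For any $x,x'\in\R^n$, along the segment \eqref{eq:segment} and for almost every $t$,
$$
\Bigl(\sum_{j\in S}\Bigl|a_j(t)\frac{\dot r_j}{r_j}\Bigr|^p\Bigr)^{1/p}\le18p\|u\|_p.
$$
\end{Lemma}

\begin{proof}
Fix $t$ and write $a_i$ for $a_i(t)$; all indices below belong to $S$. For almost every $t$,
$$
\dot r_j=q\sum_{i:\,a_i<a_j}\Bigl(\frac{a_i}{a_j}\Bigr)^q\Bigl(\frac{u_i}{a_i}-\frac{u_j}{a_j}\Bigr).
$$
Hence $a_j|\dot r_j|/r_j\le q|u_j|+qw_j$, where
$$
w_j=\frac1{r_j}\sum_{i:\,a_i<a_j}\Bigl(\frac{a_i}{a_j}\Bigr)^{q-1}|u_i|.
$$
We have $q-1=q(1-1/p)+1$ and $\sum_{i:\,a_i<a_j}(a_i/a_j)^q\le r_j$. So by H\"older's inequality,
$$
w_j^p\le\frac1{r_j}\sum_{i:\,a_i<a_j}\Bigl(\frac{a_i}{a_j}\Bigr)^p|u_i|^p.
$$
Fix $i$, and for $\nu\ge0$ let $I_\nu=\{j:\ 2^\nu<(a_j/a_i)^p\le2^{\nu+1}\}$. If $j,j'\in I_\nu$ then $(a_{j'}/a_j)^q\ge1/4$, and so $r_j\ge|I_\nu|/4$. Therefore
$$
\sum_{j:\,a_j>a_i}\frac1{r_j}\Bigl(\frac{a_i}{a_j}\Bigr)^p\le\sum_{\nu\ge0}4\cdot2^{-\nu}=8.
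$$
It follows that $\|w\|_p\le8\|u\|_p$, which gives the bound $9q\|u\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:explicit}(3)]
Join copies of the curve \eqref{eq:curve} to form a curve $\Theta=(\Theta_\ell)_{\ell\ge0}$ on the unit sphere of $\ell_p$: for an integer $\ell\ge0$ and $0\le w\le1$, the vector $\Theta(\ell+w)$ equals $\vartheta(w)$ in coordinates $\ell,\ell+1$ and vanishes elsewhere. Then $\Theta$ is $4$-Lipschitz, and $\Theta_\ell(s)=0$ unless $|s-\ell|<1$.

Let $b=\eps/(216p)$. For $\ell\ge0$ define $P_\ell(x)\in\R^n$ by
$$
P_\ell(x)_j=x_j\,\Theta_\ell\bigl(b\log r_j(|x|)\bigr)\qquad\text{for }j\in\supp x,
$$
with the other coordinates equal to zero. These maps have three properties.
\begin{itemize}
\item By Lemmas~\ref{lem:rank} and~\ref{lem:turn}, with $\omega=4b\cdot18p=\eps/3$, the map $x\mapsto(P_\ell(x))_{\ell\ge0}$ is $(1\pm\eps/3)$-isometric on $\R^n$.
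\item By \eqref{eq:rank}, $P_\ell(x)\in\Sigma_{k_\ell}$ for every $x$, where $k_\ell=\min\{n,\lfloor e^{(\ell+1)/b}\rfloor\}$.
\item If $x\in\Sigma_k$, then $P_\ell(x)=0$ unless $\ell<1+b\log k$.
\end{itemize}

Let $\Phi_\ell$ be the map from Theorem~\ref{thm:fixed} for $\Sigma_{k_\ell}$ and accuracy $\eps/3$, and set
\begin{equation}\label{eq:F}
F(x)=\bigl(\Phi_0(P_0(x)),\Phi_1(P_1(x)),\dots\bigr).
\end{equation}
This map is $(1\pm\eps)$-isometric on $\R^n$. If $x\in\Sigma_k$, only the blocks with $\ell<1+b\log k$ can be nonzero. Among these, consider first the blocks with $e^{(\ell+1)/b}\le k$. By \eqref{eq:entropy}, the numbers $k_\ell\log(en/k_\ell)$ are dominated by a geometric series whose sum is at most $Ck\log(en/k)$. There are at most two further blocks. Each has $k\le k_\ell\le e^{2/b}k$, and hence $k_\ell\log(en/k_\ell)\le e^{2/b}k\log(en/k)$. So the total length of these blocks is at most $e^{C(p)/\eps}k\log(en/k)$, which proves Theorem~\ref{thm:main}.

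For Theorem~\ref{thm:explicit}(3), take $\Phi_\ell$ from Theorem~\ref{thm:explicit}(2) instead; these maps also vanish at $0$. The blocks that can be nonzero satisfy $\sum_\ell k_\ell\le Ce^{2/b}k$. The numbers $r_j$ are obtained by sorting the nonzero entries of $|x|$ and taking partial sums of their $q$-th powers. The bounds on the support and on the number of operations follow.
\end{proof}

\section{Application - Dimension reduction in input-sparsity time}\label{sec:appl}

Let $p=2$. The map $F$ does not increase gaussian complexity by more than a constant: by the Sudakov--Fernique inequality applied to $T\cup\{0\}$,
$$
\ell_*(F(T))\le2(1+\eps)\ell_*(T)\qquad\text{and}\qquad d_{F(T)}\le(1+\eps)d_T.
$$
So Theorem~\ref{thm:Men} may be applied to $F(T)$ in place of $T$. The gain is that the nonzero entries of a sparse vector now occupy a short initial segment, where a fast transform can be used. We carry this out for finite sets, using the following two results. The first combines the RIP of partial circulant matrices with column randomization.

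\begin{Theorem}\label{thm:fast}
There is an absolute constant $C$ such that the following hold for $M,N\ge2$ and $0<\eps,\nu<1/2$.
\begin{enumerate}
\item[$(1)$] {\rm\cite{KMR,KW}} There is a random linear map on $\R^M$ with at most $C\eps^{-2}\log(N/\nu)\log^4(M/\nu)$ rows that is applied in $CM\log M$ operations. On any given set of $N$ points it is $(1\pm\eps)$-isometric with probability at least $1-\nu$.
\item[$(2)$] {\rm\cite{JPSSS}} There is a random linear map on $\R^M$ with at most $C\eps^{-2}\log N$ rows that is applied in $C(M\log M+\eps^{-2}\log N\cdot\log^5M)$ operations. On any given set of $N$ points it is $(1\pm\eps)$-isometric with probability at least $2/3$.
\end{enumerate}
\end{Theorem}

In both parts the identity is used if the stated number of rows exceeds $M$.

\begin{Corollary}\label{cor:JL}
There is an absolute constant $C$ such that the following holds. Let $n,N\ge2$ and $0<\eps<1/2$. There is a random map $\Psi:\R^n\to\R^m$ with $m\le C\eps^{-2}\log N$ which, on any given set of $N$ points, is $(1\pm\eps)$-isometric with probability at least $1/2$. Once $\Psi$ has been drawn, it is evaluated at any $x\in\R^n$ in at most
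$$
\bigl(|\supp x|+\log N\bigr)\cdot e^{C/\eps}\exp\bigl(C(\log\log(8n))^3\bigr)
$$
operations.
\end{Corollary}

\begin{proof}
If $\log N\ge n$, take the identity. Otherwise, let $F$ be the explicit map \eqref{eq:F} with accuracy $\eps/10$, and let $Q$ be the corresponding quantity from Theorem~\ref{thm:explicit}. The map $F$ has $L\le2+\log n$ blocks, each of length at most $nQ$.

To each block apply the map from Theorem~\ref{thm:fast}(1), with accuracy $\eps/10$ and $\nu=1/(10L)$. Concatenating the results gives a vector of length at most $C\eps^{-2}\log N\cdot\log^6(nQ)$. To this vector apply an independent map from Theorem~\ref{thm:fast}(2) with accuracy $\eps/10$. All these linear maps succeed on the images of the $N$ points with probability at least $2/3-1/10$, and then the composition is $(1\pm\eps)$-isometric.

If $x$ has $k$ nonzero entries, only blocks of total length at most $e^{C/\eps}kQ$ can be nonzero, and only these need to be computed and transformed. That costs at most $e^{C/\eps}kQ\log(nQ)$ operations. The last map costs at most $C\eps^{-2}\log N\cdot\log^7(nQ)$. Since $Q\le e^{C/\eps}\exp(C(\log\log(8n))^3)$, the claim follows.
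\end{proof}

For fixed $\eps$, the sparse matrices of Kane and Nelson \cite{KN} take order $|\supp x|\cdot\log N$ operations, and transforms based on the FFT take at least $n$. In Corollary~\ref{cor:JL} the product of the sparsity and the target dimension is replaced by their sum, up to a factor that is quasi-polynomial in $\log n$. The map is drawn without reference to the data, and the target dimension is that of a gaussian matrix.

\end{document}
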